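\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\hypD}{$(\mathfrak D)$}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\genus}{genus}
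\DeclareMathOperator{\bdry}{boundaries}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Index, area and topology in non-negative scalar curvature]{Index, area and topology of free boundary minimal surfaces in non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a compact 3-manifold with non-negative scalar curvature and weakly mean convex boundary, the Morse index of a connected, embedded, free boundary minimal surface bounds its topology and total curvature linearly. It also bounds the area linearly, unless the manifold is flat and of one of six explicit types, in which case it does not bound the area at all.
\end{abstract}

\maketitle

\section{Introduction}

A free boundary minimal surface in a compact Riemannian manifold $(M^3,g)$ is a critical point of the area among surfaces whose boundary may slide along $\partial M$. Its complexity can be measured by its area, its topology or its Morse index. Carlotto and Franz compared these quantities under sign conditions on the scalar curvature $R$ of $M$ and the mean curvature $H$ of $\partial M$. They found that the index controls the other two.

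\begin{theorem}[{\cite[Theorem 1.4]{CF}}]\label{thm:CF}
Suppose that either $R>0$, $H\ge0$ and no component of $\partial M$ is minimal, or $R\ge0$ and $H>0$. Then the compact, connected, embedded, free boundary minimal surfaces with non-empty boundary and index at most $I$ have area, total curvature, genus and number of boundary components bounded in terms of $(M,g)$ and $I$.
\end{theorem}

The closed counterpart, for $R>0$, is due to Chodosh--Ketover--Maximo \cite{CKM}. Neither proof gives a rate in $I$. Linear bounds on the topology were obtained in \cite{ACSind} for special ambient spaces, such as strictly mean convex Euclidean domains. In general manifolds, Song \cite{Song} and Cordero-Misteli--Franz \cite{CoF} bounded the topology by a multiple of $\area\cdot(1+\ind)$. For closed surfaces, Caniato \cite{Can} recently replaced this product by a sum. For closed, orientable, two-sided surfaces he also bounded the genus linearly by the index if $\Ric\ge0$, and the genus, area and total curvature if $R>0$.

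These area bounds all require a strict curvature inequality. The reason, given in \cite[Remark 1.5]{CF}, is that a flat $T^2\times[0,1]$ contains stable annuli of arbitrarily large area. We show that this example and five related ones are the only obstructions in the whole range $R\ge0$, $H\ge0$, and that the dependence on the index is linear throughout.

\subsection{The main estimate}

\begin{definition}\label{def:exc}
We call $(M,g)$ \emph{exceptional} if it is flat, $\partial M$ is totally geodesic, and
\begin{enumerate}
\item[(i)] either $M$ is an interval bundle over $T^2$, that is, $T^2\times[0,1]$ or the product of a M\"obius band and a circle;
\item[(ii)] or $M$ is one of the four closed flat manifolds whose holonomy group has order at most two.
\end{enumerate}
\end{definition}

For $\Lambda\ge0$, let $\ind_\Lambda(\Sigma)$ be the number of eigenvalues of the second variation of area that are smaller than $-\Lambda$. Thus $\ind_0=\ind$ is the Morse index, and $\ind_\Lambda\le\ind$.

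\begin{theorem}\label{thm:main}
Let $(M^3,g)$ be compact and connected, with possibly empty boundary, and assume $R\ge0$ and $H\ge0$. For every $\Lambda\ge0$ there is $C=C(M,g,\Lambda)$ such that every compact, connected, embedded, free boundary minimal surface $\Sigma\subset M$ satisfies
\begin{equation}\label{eq:top}
\genus(\Sigma)+\bdry(\Sigma)+\int_\Sigma|A|^2\le C\,(1+\ind_\Lambda(\Sigma))
\end{equation}
and, if $(M,g)$ is not exceptional,
\begin{equation}\label{eq:area}
\area(\Sigma)+\length(\partial\Sigma)\le C\,(1+\ind_\Lambda(\Sigma)).
\end{equation}
If $(M,g)$ is exceptional, then it contains such surfaces that are stable and have arbitrarily large area.
\end{theorem}

The surface may be closed, non-orientable or one-sided, and $\partial M$ may have minimal components. The constant $C$ comes from a compactness argument and is not explicit.

\begin{remark}
The linear rate is optimal. For orientable surfaces Lima \cite{Lim} bounded the index by an affine function of area and Euler characteristic. So for these surfaces, in a non-exceptional manifold, $1+\ind$ is comparable to $1+\area+\genus+\bdry$. The sequences of \cite[Theorem 1.12]{CF}, which have fixed topology and unbounded area, therefore attain the rate in \eqref{eq:area}.
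\end{remark}

\begin{remark}
No negative lower bound on $R$ would suffice, since one can rescale a manifold containing stable surfaces of unbounded genus and area (see \cite[Section 1.2]{CKM}). Embeddedness is needed as well. Let $S$ be a sphere of non-negative curvature containing a flat cylinder with core $\gamma$. In $S\times[0,1]$, the finite covers of $\gamma\times[0,1]$ are stable immersed annuli of unbounded area.
\end{remark}

\subsection{Almost stability and spiraling}

It is classical that the separation between two close sheets of an embedded minimal surface is nearly a positive Jacobi field. We patch these separations into a stability inequality whose error does not depend on the area. We then apply a spectral inequality of Caniato \cite{Can}. This shows that a sequence violating \eqref{eq:area} has a flat, totally geodesic limit.

Under the hypotheses of Theorem \ref{thm:CF}, limits of this kind with non-empty boundary cannot exist. Under ours they can, and we prove two rigidity statements for them. First, unless $M$ is flat, the limit can be taken to be a torus or an annulus, around which the surfaces must spiral. Second, a single spiraling sheet forces $M$ to be flat. For the latter we use the constant mean curvature foliations familiar from splitting theorems for area-minimizing surfaces \cite{BBN,Amb} (see also \cite{CG}). We have no minimizing property, and a flux estimate takes its place.

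\subsection{Structure of the article}

Section \ref{sec:not} fixes the notation and Section \ref{sec:stab} proves the stability inequality. The two rigidity statements occupy Sections \ref{sec:lim} and \ref{sec:flux}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The appendices contain proofs of three known tools, in the forms needed here.

\section{Notation and definitions}\label{sec:not}

\subsection{Basic notation}

Unless otherwise stated, a free boundary minimal surface $\Sigma$ is compact and embedded, with $\partial\Sigma=\Sigma\cap\partial M$ possibly empty. When $H\ge0$ the last requirement only excludes components of $\partial M$, by the maximum principle.

We write $\nu$ for a local unit normal, $\eta$ for the outward conormal, $A$ for the second fundamental form and $B_r(x)$ for \emph{intrinsic} balls of $\Sigma$. The second fundamental form $\II$ of $\partial M$ is taken positive for the Euclidean ball. Set
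\[
q=|A|^2+\Ric(\nu,\nu),\qquad p=\II(\nu,\nu),\qquad E=\int_\Sigma|A|^2,\qquad N=\area(\Sigma).
\]
The second variation is
\[
Q(f)=\int_\Sigma(|\nabla f|^2-q|f|^2)-\int_{\partial\Sigma}p|f|^2,
\]
where $f$ is a normal field, or a function if $\Sigma$ is two-sided. A \emph{weight} on $\Sigma$ is a measure $a\,dA+b\,ds$, where $dA$ is area, $ds$ is length on $\partial\Sigma$, and $a,b\ge0$ are bounded and measurable. Constants $C$ never depend on $\Sigma$.

The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:GB}
\int_\Sigma q+\int_{\partial\Sigma}p=\frac12\int_\Sigma(R+|A|^2)+\int_{\partial\Sigma}H-2\pi\chi(\Sigma).
\end{equation}
The first variation formula, applied to $|f|$ times an extension of the unit normal of $\partial M$, gives
\begin{equation}\label{eq:trace}
\int_{\partial\Sigma}|f|\le C\int_\Sigma(|f|+|\nabla f|).
\end{equation}
Consequently
\begin{equation}\label{eq:chi}
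\length(\partial\Sigma)\le CN,\qquad -2\pi\chi(\Sigma)\le\tfrac12E+C_0N,\qquad \int_\Sigma|q|+\int_{\partial\Sigma}|p|\le E+C_0N,
\end{equation}
where $C_0=0$ if $M$ is flat with totally geodesic boundary.

The next lemma reduces matters to two-sided surfaces; a similar localization appears in \cite{Can}.

\begin{lemma}\label{lem:cover}
Let $\pi:\hat M\to M$ be a finite Riemannian cover and $\hat\Sigma=\pi^{-1}(\Sigma)$. There are $m,\Lambda_0$, independent of $\Sigma$, with $\ind_{\Lambda+\Lambda_0}(\hat\Sigma)\le m\ind_\Lambda(\Sigma)$. If $\pi^*$ vanishes on $H^1(M;\Z_2)$, then $\hat M$ is orientable and $\hat\Sigma$ is two-sided.
\end{lemma}

\begin{proof}
Choose smooth $\zeta_1,\dots,\zeta_m$ on $\hat M$ with $\sum\zeta_i^2=1$, whose supports project injectively. Then $Q(f)+\Lambda_0\int|f|^2\ge\sum Q(\zeta_if)$ with $\Lambda_0=\sup\sum|d\zeta_i|^2$. Each $\zeta_if$ may be regarded as a normal field on $\Sigma$, so $\ind_\Lambda(\Sigma)$ linear conditions ensure $Q(\zeta_if)\ge-\Lambda\int|\zeta_if|^2$. For the last claim, intersection with $\Sigma$ defines a class in $H^1(M;\Z_2)$ that restricts to $w_1$ of the normal bundle. This class and $w_1(M)$ pull back to zero.
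\end{proof}

\subsection{Curvature scale and sheets}

The \emph{curvature scale}
\[
\rho(x)=\min\Big\{1,\ \inf_{y\in\Sigma}\max\{d_\Sigma(x,y),|A|(y)^{-1}\}\Big\}
\]
is positive and 1-Lipschitz, and $|A|\le1/\rho(x)$ on $B_{\rho(x)}(x)$. The following estimate is proved in Appendix \ref{app:area}.

\begin{lemma}\label{lem:bad}
For $0<r\le1$ and $L\ge r$, the set of $x\in\Sigma$ with $\sup_{B_L(x)}|A|>1/r$ has area at most $C(e^{CL^2}-1)E$. In particular $\area\{\rho<r\}\le Cr^2E$.
\end{lemma}

Extend $g$ smoothly to the double $M'$ of $M$. Writing $g=ds^2+g_s$ in Fermi coordinates, fix also a metric $\hat g$ on $M'$ that equals $ds^2+g_0$ near $\partial M$. For two-sided $\Sigma$ put $c_x(t)=\exp^{\hat g}_x(t\nu(x))$. This curve stays in $\partial M$ if $x\in\partial\Sigma$. The \emph{graph} of a function $u$ is the set of points $c_z(u(z))$.

\begin{lemma}\label{lem:sheets}
For $\sigma\in(0,1]$ there are $\eps\in(0,\sigma/10)$, $\tau_0>0$ and $C_\sigma$ such that the following holds whenever $\rho(x)\ge\sigma$ and $D=B_\eps(x)$.
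\begin{enumerate}
\item[(i)] The map $(z,t)\mapsto c_z(t)$ is a uniformly bi-Lipschitz embedding of $D\times(-\eps,\eps)$.
\item[(ii)] If $y\in\Sigma\setminus D$, $\rho(y)\ge\sigma$ and $d_M(x,y)\le\tau_0$, then $y$ lies on a graph over $D$ contained in $\Sigma$. Its function $u$ satisfies $0<|u|\le C_\sigma d_M(x,y)$ and
\[
|\nabla u|+|\nabla^2u|\le C_\sigma|u|,\qquad|\Delta u+qu|\le C_\sigma u^2,\qquad|\partial_\eta u-pu|\le C_\sigma u^2\ \text{ on }D\cap\partial\Sigma .
\]
Two such graphs are equal or disjoint.
\end{enumerate}
\end{lemma}

This is standard (cf.\ \cite[Section 6]{ACScpt}). Two disjoint pieces of bounded curvature that come close have nearly parallel tangent planes, so they are graphs over a common disc or half-disc. The difference of the two functions has a sign and solves a linear elliptic equation with an oblique boundary condition. The Harnack and Schauder estimates give the first two bounds. Taylor expansion of the mean curvature and of the contact angle gives the other two.

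\subsection{Limits}

A complete, connected, immersed surface $S\to M$ is a \emph{limit} of a sequence $\Sigma_j$ if $\Sigma_j$ contains graphs of functions $u_j$, defined on domains exhausting the universal cover of $S$, with $u_j\to0$ in $C^\infty_{\rm loc}$. If $|A|\le1$ on balls $B_{L_j}(x_j)\subset\Sigma_j$ with $L_j\to\infty$, elliptic estimates show that a subsequence of these balls has a limit.

\begin{definition}
A complete, connected, immersed, free boundary minimal surface is \emph{null} if $A=0$ and $R=\Ric(\nu,\nu)=0$ on it, and $H=p=0$ on its boundary.
\end{definition}

A null surface is flat with geodesic boundary, and its Jacobi operator is the Neumann Laplacian. If $H\ge0$ and it touches $\partial M$ at an interior point, then it covers a component of $\partial M$.

\section{An almost stability inequality}\label{sec:stab}

The following proposition needs no curvature assumption on $M$.

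\begin{proposition}\label{prop:stab}
For every $\delta>0$ there is $C_\delta$ such that each two-sided free boundary minimal surface carries a weight $\omega$ and a Lipschitz function $\xi:\Sigma\to[0,1]$ with
\[
Q(f)+\int f^2d\omega\ge Q(\xi f)\quad\text{for all }f\in H^1(\Sigma),\qquad
\omega(\Sigma)+\int_\Sigma\xi^2+\int_{\partial\Sigma}\xi^2\le\delta E+C_\delta .
\]
\end{proposition}

\begin{proof}
For $0<r<1/2$, let $\theta_r$ be $0$ on $\{\rho\le r^2\}$, $\pi/2$ on $\{\rho\ge r\}$, and affine in $\log\rho$ in between. Summing Lemma \ref{lem:bad} over dyadic scales gives
\begin{equation}\label{eq:log}
\int_\Sigma|\nabla\theta_r|^2\le\frac{C}{|\log r|^2}\int_{\{r^2<\rho<r\}}\rho^{-2}\le\frac{CE}{|\log r|}.
\end{equation}
Fix $r<1/16$. Take $\eps$ from Lemma \ref{lem:sheets} with $\sigma=r^2/2$, and take $\tau\ll\eps$ sufficiently small in terms of $r$. Let $G$ be the open set of points $x\in\{\rho>2r\}$ for which $c_x((0,\tau))$ meets $\{\rho>r\}\subset\Sigma$, and let $G_0=\{\rho>2r\}\setminus G$. For $x\in G$, let $u_*(x)$ be the first positive time at which $c_x$ meets $\{\rho\ge r\}$. Below, $C$ is independent of $r$.

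\step1 We begin with two packing estimates. Suppose $x,x'\in\{\rho>2r\}$ have intrinsic distance at least $\eps$ and ambient distance $O(\tau)$. Each lies on a graph over the disc centered at the other, and $\rho>r$ on both graphs. Their normals are nearly equal or nearly opposite. In the first case one of the two graph functions is positive. Among any three such points, two are in the first case.

It follows that an intrinsically $\eps$-separated subset of $G_0$ has at most two points in each ambient ball of radius $\tau/(3C_\sigma)$. Indeed, the lower of two points with nearly equal normals would belong to $G$. Thus $G_0$ is covered by $C_r$ discs of radius $\eps$ centered in $G_0$, and
\begin{equation}\label{eq:G0}
\area\{d_\Sigma(\cdot,G_0)<2\eps\}\le C_r .
\end{equation}

Next, \emph{no point lies on more than two of the segments $c_x((0,u_*(x)])$, $x\in G$.} Otherwise two of these segments would have a common point $z$ and start at points $x\ne x'$ with nearly equal normals. By Lemma \ref{lem:sheets}(i), $d_\Sigma(x,x')\ge\eps$. Say the graph through $x'$ lies above the disc of $x$. Then $z$ is strictly above this graph, so $c_x$ meets $\{\rho>r\}$ before reaching $z$, a contradiction. The area formula, in $M'$ and in $\partial M$, now yields
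\begin{equation}\label{eq:vol}
\int_Gu_*+\int_{G\cap\partial\Sigma}u_*\le C_r.
\end{equation}

\step2 We prove a stability inequality on $G$. For $x\in G$, let $u_1<u_2<\cdots$ be the finitely many times in $(0,\tau)$ at which $c_x$ meets $\{\rho>\sigma\}$. Put
\[
y_i=c_x(u_i),\qquad\vartheta_i=\theta_r(y_i),\qquad a_i=\sin\vartheta_i\prod_{l<i}\cos\vartheta_l .
\]
Some $\vartheta_i$ equals $\pi/2$, so $\sum a_i^2=1$. Also $a_i=0$ when $u_i>u_*$.

By Lemma \ref{lem:sheets}, each $u_i$ extends smoothly near $x$ as a graph function. As $x$ varies, a sheet can enter or leave the list in only two ways: at $\rho=\sigma$, near which $\theta_r=0$, or at time $\tau$, which is behind a sheet where $\theta_r=\pi/2$ locally. In either case its coefficient vanishes and the other coefficients are unaffected. Hence the vector field $Y=\sum a_i^2\nabla\log u_i$ is locally Lipschitz on $G$. The formula for the round metric in spherical coordinates gives
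\[
\Theta:=\sum_i|\nabla a_i|^2=\sum_i|\nabla\vartheta_i|^2\prod_{l<i}\cos^2\vartheta_l\le\sum_{u_i\le u_*}|\nabla\vartheta_i|^2 .
\]
For small $\tau$ the maps $x\mapsto y_i$ are locally 2-bi-Lipschitz. By Step 1, each point of $\Sigma$ occurs at most twice as a $y_i$ with $u_i\le u_*$. Therefore
\begin{equation}\label{eq:Theta}
\int_G\Theta\le C\int_\Sigma|\nabla\theta_r|^2 .
\end{equation}
For Lipschitz $f$ with compact support in $G$,
\[
0\le\sum_i|\nabla(fa_i)-fa_i\nabla\log u_i|^2=|\nabla f|^2+\Theta f^2-\dv(f^2Y)+f^2\sum_ia_i^2\frac{\Delta u_i}{u_i}.
\]
By Lemma \ref{lem:sheets}, the last sum is at most $-q+C_ru_*$, and $\scal Y\eta\ge p-C_ru_*$ on $\partial\Sigma$. Integrating, we obtain
\begin{equation}\label{eq:G}
Q(f)+\int f^2d\omega_0\ge0,\qquad\omega_0=\one_G\big((\Theta+C_ru_*)\,dA+C_ru_*\,ds\big).
\end{equation}

\step3 Let $\beta=\min\{\theta_{2\sqrt r},\ \frac\pi2(\eps^{-1}d_\Sigma(\cdot,G_0)-1)_+\}$, which has compact support in $G$. Set $\xi=\cos\beta$ and $\omega=\omega_0+|\nabla\beta|^2dA$. The identity
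\[
Q(f)+\int_\Sigma|\nabla\beta|^2f^2=Q(f\sin\beta)+Q(f\cos\beta)
\]
and \eqref{eq:G} give the first assertion for Lipschitz $f$, and by density in general. Lemma \ref{lem:bad} and \eqref{eq:log}--\eqref{eq:Theta} give
\[
\omega(\Sigma)+\int_\Sigma\xi^2\le C(r+|\log r|^{-1})E+C_r .
\]
By \eqref{eq:trace}, $\int_{\partial\Sigma}\xi^2\le C\int_\Sigma(\xi^2+|\nabla\beta|^2)$ obeys the same bound. It remains to choose $r$ small.
\end{proof}

Taking $\delta=1$, we see that every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:sup}
Q(f)\ge-C(1+E)\sup f^2 .
\end{equation}

\begin{corollary}\label{cor:curv}
Let $M$ be orientable with $R\ge0$ and $H\ge0$. Let $\Sigma$ be two-sided with at most $c$ components, and put $k=1+\ind_\Lambda(\Sigma)$. Then, with $C_0$ as in \eqref{eq:chi} and $C=C(M,g,\Lambda,c)$,
\[
\int_\Sigma(R+|A|^2)+\int_{\partial\Sigma}H\le C\big(k+\sqrt{C_0kN}\big).
\]
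\end{corollary}

\begin{proof}
The form $Q(f)+\int f^2d\omega+\Lambda\int\xi^2f^2$ is at least $Q(\xi f)+\Lambda\int(\xi f)^2$, so its index is at most $k$. On each component, apply Lemma \ref{lem:spec} with $\mu=q_+dA+p_+ds$ and $\mu'=\omega+(\Lambda\xi^2+q_-)dA+p_-ds$. The Euler characteristic cancels with the one in \eqref{eq:GB}, and we are left with
\[
\frac12\int_\Sigma(R+|A|^2)+\int_{\partial\Sigma}H\le\frac kn(E+C_0N)+(1+\Lambda)(\delta E+C_\delta)+4\pi cn .
\]
Choose $\delta=1/(8+8\Lambda)$ and $n=8k+\lceil\sqrt{C_0kN}\rceil$, and absorb $E/4$ on the left.
\end{proof}

\section{Limits of surfaces with large area}\label{sec:lim}

In this section and the next we work in the following setting.
\begin{description}
\item[\hypD] $M$ is orientable with $R\ge0$ and $H\ge0$. The $\Sigma_j$ are two-sided free boundary minimal surfaces with a bounded number of components. The least area of a component tends to infinity, and $\ind_\Lambda(\Sigma_j)=o(N_j)$ for some fixed $\Lambda$, where $N_j=\area(\Sigma_j)$.
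\end{description}
We pass to subsequences without relabeling. The first lemma is an averaged form of the analysis of stable tori in \cite{FS}.

\begin{lemma}\label{lem:null}
Under \hypD, a subsequence has a null limit.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:curv}, $\int_{\Sigma_j}(R+|A|^2)+\int_{\partial\Sigma_j}H=o(N_j)$. By \eqref{eq:GB}, $Q(1)\le C$. Suppose that $|f_j|\le C$ and $\int|\nabla f_j|^2\le CN_j$. For each fixed $s\in\R$, \eqref{eq:sup} gives
\[
-o(N_j)\le Q(1+sf_j)\le C-2s\Big(\int_{\Sigma_j}qf_j+\int_{\partial\Sigma_j}pf_j\Big)+Cs^2N_j .
\]
Since $s$ is arbitrary, the term in parentheses is $o(N_j)$.

First take $f_j=\Ric(\nu,\nu)\min\{1,d/\tau\}$, where $d$ is the intrinsic distance from $\partial\Sigma_j$ and $\tau\in(0,1)$ is fixed. We get $\int_{\{d\ge\tau\}}\Ric(\nu,\nu)^2=o(N_j)$. The set $\{\rho<1\}$ has area $o(N_j)$ by Lemma \ref{lem:bad}. The set $\{d<\tau,\ \rho=1\}$ has area at most $C\tau N_j$, because it is swept out by geodesics normal to $\partial\Sigma_j$ along which the curvature is bounded. Letting $\tau\to0$ gives $\int\Ric(\nu,\nu)^2=o(N_j)$, and so $\int|q|=o(N_j)$.

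Next extend $\II$ to a smooth tensor on $M$ and take $f_j=\II(\nu,\nu)$. We get $\int_{\partial\Sigma_j}p^2=o(N_j)$. Thus the weight
\[
\mu_j=(|A|^2+R+\Ric(\nu,\nu)^2)\,dA+(H+p^2)\,ds
\]
has mass $o(N_j)$.

Fix $L\ge1$. By Lemma \ref{lem:bad}, the set $U_j$ of points $x$ with $|A|\le1$ on $B_{3L}(x)$ has area $N_j-o(N_j)$. Balls of radius $L$ that meet $U_j$ have area at most $C_L$. Fubini's theorem then gives $\int_{U_j}\mu_j(B_L(x))\,dA(x)=o(N_j)$. A diagonal argument provides $x_j$ and $L_j\to\infty$ with $|A|\le1$ on $B_{L_j}(x_j)$ and $\mu_j(B_{L_j}(x_j))\to0$. Any limit of these balls is null.
\end{proof}

\begin{proposition}\label{prop:leaf}
Under \hypD, either $M$ is flat with totally geodesic boundary, or a subsequence has a compact null limit.
\end{proposition}

\begin{proof}
Let $\lam$ be the closure of the image of a null limit $S$. Through each point of $\lam$ passes a null surface obtained as a limit of large balls in $S$. By a diagonal argument it is a limit of a subsequence of $\Sigma_j$. Lemma \ref{lem:sheets} passes to the limit: two local sheets that meet coincide, and nearby sheets are graphs over each other with the stated estimates. So $\lam$ is a disjoint union of injectively immersed null surfaces, which we call leaves.

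Assume that no leaf is compact. In particular, no leaf touches $\partial M$ at an interior point. Let $\lam_0\subset\lam$ be a minimal non-empty compact union of leaves. We show that the ambient curvature vanishes on $\lam_0$ and that $\lam_0=M$.

\step1 The limits of divergent sequences in a leaf of $\lam_0$ form a non-empty compact union of leaves, which must be $\lam_0$. Hence distinct sheets of $\lam_0$ accumulate at every $x\in\lam_0$. They extend to graphs of nowhere vanishing functions $u_i\to0$ on domains exhausting the universal cover of the leaf through $x$. This cover is a plane, a half-plane or a strip.

A subsequence of $u_i/u_i(x)$ converges smoothly to a positive harmonic function $w$ with Neumann condition. By reflection and Liouville's theorem, $w=1$. All the graphs are totally geodesic, and linearizing $A=0$ gives $\nabla^2w+w\Rm(\cdot,\nu,\nu,\cdot)=0$. Hence $\Rm(\cdot,\nu,\nu,\cdot)=0$. The other components of $\Rm$ vanish by the Gauss and Codazzi equations. Since sheets accumulate at every point, we conclude that
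\begin{equation}\label{eq:Rm}
\Rm=0\quad\text{and}\quad\nabla\Rm=0\qquad\text{on }\lam_0 .
\end{equation}
On $\lam_0\cap\partial M$, the conditions $A=0$ and $H=p=0$ give $\II=0$.

\step2 Suppose $\lam_0\ne M$. Then a small ball in $M\setminus\lam_0$ touches a leaf at an interior point of $M$. No sheets accumulate at that point from the side of the ball. Let $L$ be this leaf, or its two-sided cover if it is one-sided, with $\nu$ pointing to that side. By Lemma \ref{lem:sheets}, no sheets accumulate from the side $\nu$ at any point of $L$.

The orientable flat surface $L$ is a plane, a cylinder, a half-plane, a half-cylinder or a strip. In each case it contains a geodesic ray $\gamma$ with an embedded tubular neighborhood $V$ of fixed width, at positive distance from $\partial L$. The set $V$ is also at positive distance from $\partial M$, since otherwise some leaf would touch $\partial M$ at an interior point. For $x\in V$ and a small fixed $\tau$, put
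\[
u(x)=\min\big\{\tau,\ \inf\{t>0:\exp_x(t\nu)\in\lam_0\}\big\}>0 .
\]
As in Step 1 of Proposition \ref{prop:stab}, the normal segments of length $u$ cover each point at most twice, so $\int_Vu<\infty$. By Lemma \ref{lem:sheets}, the values of $u$ at nearby points are comparable. Writing $u(s)$ for $u(\gamma(s))$, we obtain $\int_0^\infty u<\infty$ and $u(s)\to0$.

Near $\gamma(s)$, for large $s$, the function $u$ describes the first sheet above $L$ in Fermi coordinates. By \eqref{eq:Rm} the metric in these coordinates is Euclidean up to $O(t^4)$, and its Christoffel symbols are $O(t^3)$. As the sheet is totally geodesic,
\[
|u''|\le Cu^3 .
\]
In particular $u'(s)\to0$. Let $I(s)=\int_s^\infty u$. There are arbitrarily large $s$ for which $m=u(s)$ is the maximum of $u$ on $[s,\infty)$. On that half-line $|u'|\le Cm^2I(s)$. Comparing the region under the graph of $u$ with a triangle gives
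\[
I(s)\ge\frac{m^2}{2Cm^2I(s)} .
\]
This contradicts $I(s)\to0$. Hence $\lam_0=M$, and Step 1 concludes the proof.
\end{proof}

\section{Spiraling and flux}\label{sec:flux}

\subsection{Setting description}

Let $T$ be a compact, two-sided null surface. As $M$ is orientable, $T$ is a flat torus or a flat annulus. The implicit function theorem gives a local diffeomorphism $T\times(-\eps,\eps)\to M$, extending $T\to M$, whose slices $T_t$ have constant mean curvature and meet $\partial M$ orthogonally. This is \cite[Proposition 10]{Amb}, whose proof applies equally to immersed and to closed surfaces. If $T$ covers a component of $\partial M$, we carry out the construction in $M'$ and use only the half $t\ge0$ that maps to $M$.

Identify the slices by the normal flow, which preserves $\partial M$. Then
\[
g=\varphi^2dt^2+g_t,\qquad\varphi(\cdot,0)=1 .
\]
Let $h(t)=\dv(\varphi^{-1}\partial_t)$ be the mean curvature of $T_t$. On $T_t$ we have $h'=-\Delta\varphi-q\varphi$ and $\partial_\eta\varphi=p\varphi$. Divide by $\varphi$, integrate, and use the Gauss equation and $\chi(T)=0$ to get
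\begin{equation}\label{eq:h}
-h'(t)\int_{T_t}\varphi^{-1}=\int_{T_t}\Big(|\nabla\log\varphi|^2+\tfrac12(R+|A_{T_t}|^2+h^2)\Big)+\int_{\partial T_t}H\ge0 .
\end{equation}
Thus $h\le0$ for $t\ge0$. If $h=0$ on $(0,\eps)$, then these slices are totally geodesic and $\varphi$ is constant on each. In that case $g=dt^2+g_0$ on $T\times(0,\eps)$, after reparametrizing $t$.

Let $X_0$ be a parallel vector field on $T$ tangent to $\partial T$. Put $X=X_0/J$, where $J$ is the ratio of the area elements of $g_t$ and $g_0$. Then $X$ is divergence free on each slice, and $[\partial_t,X]=-\varphi hX$. Both $X$ and $\partial_t$ are tangent to $\partial T\times(-\eps,\eps)$.

We keep the name $\Sigma$ for the preimage of a free boundary minimal surface in this collar. Its \emph{tilt} is $e=\scal{\partial_t}{\nabla^\Sigma t}\in[0,1]$, the squared length of the component of $\nu$ tangent to the slice. The formula $\dv_\Sigma Z=\dv Z-\frac12(\mathcal L_Zg)(\nu,\nu)$ gives
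\begin{equation}\label{eq:div}
\dv_\Sigma\partial_t=\varphi h+O(e),\qquad\dv_\Sigma X=O(e+|h|).
\end{equation}
No term of order $\sqrt e$ survives, because the mixed components of $\mathcal L_{\partial_t}g$ vanish and those of $\mathcal L_Xg$ equal $g([\partial_t,X],\cdot)=O(|h|)$.

\subsection{The flux estimate}

Given $\psi:\Sigma\to[0,1]$, push forward by $t$ to define measures
\[
m=t_\#(\psi\,dA),\qquad F=t_\#(\psi e\,dA),\qquad P=t_\#(\psi\scal X{\nabla^\Sigma t}\,dA).
\]
Where $\psi=1$, the densities of $F$ and $P$ are the fluxes of $\partial_t$ and $X$ across $\Sigma\cap T_t$.

\begin{lemma}\label{lem:flux}
Let $a<a'<b$, and assume $h\le0$ on $(a,b)$. Let $\psi$ be a Lipschitz function from $\Sigma\cap\{a<t<b\}$ to $[0,1]$, equal to $0$ near $t=a$ and to $1$ for $t>a'$. Put
\[
F_0=\int|\scal{\partial_t}{\nabla\psi}|\,dA,\qquad P_0=\int\scal X{\nabla\psi}\,dA .
\]
Then $F$ and $P$ are functions of bounded variation. With $C$ depending only on the collar and $X_0$,
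\[
F+|P-P_0|\le CF_0\quad\text{a.e.\ on }(a',b),\qquad P_0^2\int_{a'}^b|h|\,dt\le CF_0^2 .
\]
\end{lemma}

\begin{proof}
Apply the first variation formula to $\zeta(t)\psi\,\partial_t$ and $\zeta(t)\psi X$, with $\zeta\in C_c^\infty(a,b)$. By \eqref{eq:div}, in the sense of distributions,
\begin{align*}
F'&=t_\#\big((\scal{\partial_t}{\nabla\psi}+\psi\varphi h+\psi\,O(e))\,dA\big),\\
P'&=t_\#\big((\scal X{\nabla\psi}+\psi\,O(e+|h|))\,dA\big).
\end{align*}
So $F$ and $P$ have bounded variation, and both vanish near $a$. Since $h\le0$, the first identity and Gronwall's inequality give $\operatorname{ess\,sup}F+\int|h|\,dm\le CF_0$. The second then gives $|P-P_0|\le CF_0$ on $(a',b)$.

The last assertion is trivial if $|P_0|\le2CF_0$. Otherwise, for every interval $I\subset(a',b)$, the Cauchy--Schwarz inequality gives
\[
\tfrac14P_0^2|I|^2\le\Big(\int_IP\Big)^2\le C\,m(I)\int_IF\le CF_0\,m(I)\,|I| .
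\]
Hence $P_0^2\,dt\le CF_0\,dm$ on $(a',b)$. Integrating $|h|$ against both sides concludes the proof.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:spiral}
Assume \hypD, and let $T$ be a compact null limit, replaced by its two-sided cover if necessary. Then the normal exponential map of $T$ is a Riemannian covering $(T\times I,g_0+dt^2)\to M$ for some closed interval $I\subset\R$. Moreover, for some $X_0$ and infinitely many $j$, the flux $P_j$ of $\Sigma_j$ (with $\psi=1$) is a non-zero constant on $I$.
\end{proposition}

\begin{proof}
The universal cover $\Pi$ of $T$ is a plane or a strip. Choose linear coordinates in which its deck group $\Z^d$ ($d=2$ or $1$) is generated by the unit translations $\gamma_i$ in the variables $x_i$, $i\le d$. Let $\Omega_0=\{|x_i|\le1\text{ for }i\le d\}$.

The lift of $\Sigma_j$ to $\Pi\times(-\eps,\eps)$ is embedded. It contains graphs $t=u_j(x)$ over domains exhausting $\Pi$, with $u_j\to0$. By embeddedness, each difference $w_{j,i}=u_j(\cdot+\gamma_i)-u_j$ vanishes everywhere or nowhere. For large $j$ these differences do not all vanish, since otherwise the graph would close up to a component of $\Sigma_j$ of bounded area.

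\step1 We arrange that $u_j>0$ on $\Omega_0$. This is automatic if $T$ covers a component of $\partial M$. In the other cases, note that $u_j$ and $w_{j,i}$ are differences of solutions of the free boundary minimal graph equation. They therefore solve homogeneous linear problems that converge to the Neumann problem for the Laplacian.

Let $s_j=\max_{\Omega_0}|u_j|>0$. The functions $w_{j,i}/s_j$ have a sign and are bounded at the origin. By the Harnack inequality and Liouville's theorem they subconverge to constants. Hence $u_j/s_j$ is locally bounded, and subconverges to a harmonic function $v\not\equiv0$ with Neumann condition and periodic gradient. Such a $v$ is an affine function of $x_1,\dots,x_d$, so it has no zero on some deck translate of $\Omega_0$.

After a translation, and possibly a reversal of $t$, we have $u_j>0$ on $\Omega_0$. Changing the signs of the $\gamma_i$ and passing to a subsequence, we may also assume $w_{j,i}\ge0$.

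\step2 We now use the spiral to define a cutoff. Let $\lambda(x)=\prod_{i\le d}(1-|x_i|)_+$, whose translates by $\Z^d$ sum to one, and set
\[
\psi_j(x,t)=\sum_{\gamma\in\Z^d}\lambda(x-\gamma)\,\one_{\{t>u_j(x-\gamma)\}} .
\]
By embeddedness, each indicator function is locally constant on the lift of $\Sigma_j$. So $\psi_j$ descends to a Lipschitz function on $\Sigma_j$. It equals $0$ for $t\le\min_{\Omega_0}u_j$ and $1$ for $t>\max_{\Omega_0}u_j$, and $d\psi_j=\sum_{i\le d}\alpha_i\,dx_i$ for the following coefficients $\alpha_i$.

Let $W_i$ be the part of the lift where $u_j(x-\gamma_i)<t\le u_j(x)$. Over the fundamental domain $\{0<x_i<1\}$ we have $\alpha_1=\one_{W_1}$ if $d=1$. If $d=2$, then
\[
\alpha_1(x,t)=(1-x_2)\,\one_{W_1}(x,t)+x_2\,\one_{W_1}(x-\gamma_2,t),
\]
and symmetrically for $\alpha_2$. In particular $0\le\alpha_i\le1$, and $\alpha_i$ is supported in the projection of the part of $W_i$ over $\Omega_0$. Also $\alpha_i\ge1/2$ on the part of $W_i$ over a fixed disc $D\subset\{0<x_l<1/2,\ l\le d\}$.

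Put $\alpha=\sum\alpha_i$ and $n_j=\int_{\Sigma_j}\alpha$. Then $n_j>0$, because some $W_i$ contains the graph of $u_j$. Over any fixed compact set, $W_i$ is open and closed in the lift and its height tends to zero. Lemma \ref{lem:slab} therefore gives $\int\alpha e=o(n_j)$, and the Cauchy--Schwarz inequality gives $\int\alpha\sqrt e=o(n_j)$. With $X_0=\sum_{i\le d}\partial_{x_i}$ we have
\[
\scal X{\nabla\psi_j}=J^{-1}\alpha+O(\alpha e),\qquad\scal{\partial_t}{\nabla\psi_j}=O(\alpha\sqrt e).
\]
Hence $P_0=(1+o(1))n_j$ and $F_0=o(n_j)$.

Apply Lemma \ref{lem:flux} on $(0,\eps)$ and let $j\to\infty$. We find $h=0$ on $(0,\eps)$, so this half of the collar is a flat product. There $\partial_t$ and $X$ are parallel, so the unweighted fluxes $F_j,P_j$ are constant. By the same lemma,
\begin{equation}\label{eq:ratio}
P_j\ne0\ \text{ for large }j,\qquad F_j/P_j\to0 .
\end{equation}

\step3 Extend this product to the largest open interval $I^\circ$ on which the normal exponential map $T\times I^\circ\to M$ is a local isometry and $\partial T\times I^\circ$ is the preimage of $\partial M$. The fluxes are constant on $I^\circ$, so \eqref{eq:ratio} persists.

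Let $b$ be a finite endpoint, say the upper one. By continuity $T_b$ is a compact null surface. Suppose it does not cover a component of $\partial M$. Then it has a two-sided collar as above. By uniqueness in the implicit function theorem, this collar can be taken to agree with the product for $t\le b$. Thus $h\le0$ on the whole collar.

Apply Lemma \ref{lem:flux} with a function $\psi(t)$ that increases from $0$ to $1$ before time $b$. Then $F_0=F_j$ and $P_0=P_j$, so \eqref{eq:ratio} forces $h=0$ beyond $b$. By \eqref{eq:h} the product extends past $b$, a contradiction.

Hence every finite end maps to $\partial M$. With $I=\overline{I^\circ}$, the map $T\times I\to M$ is a local isometry of manifolds with boundary, and its domain is complete. It is therefore a covering.
\end{proof}

\section{Ambient manifolds with non-negative curvature}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
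\step1 Suppose there are connected surfaces $\Sigma_j$ with $\area(\Sigma_j)/(1+\ind_\Lambda(\Sigma_j))\to\infty$. Consider a finite connected cover of $M$ on which $H^1(M;\Z_2)$ pulls back to zero. By Lemma \ref{lem:cover}, the preimages $\hat\Sigma_j$ satisfy \hypD, since each of their components covers $\Sigma_j$. Propositions \ref{prop:leaf} and \ref{prop:spiral} show that $M$ is flat with totally geodesic boundary.

\step2 We show that $M$ is then exceptional. Write $M=\tilde M/\Gamma$, where $\tilde M$ is $\R^3$ or a slab $\R^2\times[-a,a]$. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Gamma_0$ in $\R^3$, respectively $\R^2$, and the group $\Hol$ of linear parts is finite. We work in the regular cover $\hat M=\tilde M/2\Gamma_0$, where \hypD\ holds.

Let $S$ be a null limit and $\nn$ its constant unit normal. In the slab case $\nn$ is vertical or horizontal. The images of $S$ under deck transformations are limits of the same embedded surfaces, so they cannot meet $S$ transversely. They are therefore parallel to $S$, and $\Hol$ acts on $\nn$ by a character $\varsigma:\Hol\to\{\pm1\}$. Let $V$ be the space of vectors in $\R^3$, respectively $\R^2$, on which $\Hol$ acts by $\varsigma$. We claim that $\dim V\ge2$.

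Suppose the image of $S$ is not a compact surface. Then $\nn\in V$. If $V=\R\nn$, its orthogonal complement is the kernel of $\sum_{O\in\Hol}\varsigma(O)O$, a map that preserves $\Gamma_0$. This complement is then spanned by lattice vectors, so the image of $S$ is a compact surface, a contradiction.

Suppose instead that the image of $S$ is a compact surface. The symmetric matrix $\mathsf S_j=\int_{\hat\Sigma_j}\nu\otimes\nu$ commutes with $\Hol$. Take $X=X_0\perp\nn$ and $j$ as in Proposition \ref{prop:spiral}. Since $\scal X{\nabla^\Sigma t}=-\scal X\nu\scal\nn\nu$, the number $\scal{\mathsf S_j\nn}X$ is a non-zero multiple of $P_j$. So $\nn$ and $\mathsf S_j\nn$ are linearly independent, and $\Hol$ acts on both by $\varsigma$. This proves the claim in the closed case. In the slab case, apply the first variation formula to $x_3Z$ with $Z$ constant and horizontal. It shows that the vertical direction is an eigenvector of $\mathsf S_j$. Hence $\nn$ is horizontal, and so is $\mathsf S_j\nn$. The claim follows.

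Thus $\Hol$ acts by $\pm\mathrm{Id}$ on a plane. In the closed case $\Hol$ lies in a group of order four that contains $-\mathrm{Id}_{\R^3}$. Since $\Gamma$ acts freely, $-\mathrm{Id}_{\R^3}\notin\Hol$, so $|\Hol|\le2$. In the slab case $\Gamma$ acts freely on $\R^2\times\{0\}$ with linear parts $\pm\mathrm{Id}$, hence by translations. So $M$ is an interval bundle over a torus. In both cases $M$ is exceptional. Together with \eqref{eq:chi}, this proves \eqref{eq:area}.

\step3 Let $k=1+\ind_\Lambda(\Sigma)$. In every case $C_0N\le Ck$: either \eqref{eq:area} holds, or $M$ is exceptional and $C_0=0$. Lemma \ref{lem:cover} and Corollary \ref{cor:curv} then give $E\le Ck$, and \eqref{eq:chi} gives $-\chi(\Sigma)\le Ck$. Since $\genus(\Sigma)+\bdry(\Sigma)\le2-\chi(\Sigma)$, we obtain \eqref{eq:top}.

\step4 Finally, let $M$ be exceptional. In case (i) of Definition \ref{def:exc}, the middle surface $(\R^2\times\{0\})/\Gamma$ is a flat torus. The parts of $M$ over its simple closed geodesics are annuli or M\"obius bands of unbounded area.

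In case (ii), infinitely many planes spanned by lattice vectors are invariant under $\Hol$. If $\Hol$ is trivial, all of them are. Otherwise the two eigenspaces of its generator are spanned by lattice vectors, and we take the lattice planes containing the one-dimensional eigenspace. These planes project to closed embedded surfaces. Their areas are unbounded, since only finitely many lattice planes have covolume below a given bound.

In both cases the surfaces are totally geodesic with $q=p=0$, hence stable.
\end{proof}

\appendix

\section{A spectral inequality}

For closed surfaces and smooth potentials, the next lemma is \cite[Theorem 1.4]{Can}. It rests on the balancing method of \cite{BLY}. We include a proof, along the same lines, that allows boundary terms.

\begin{lemma}\label{lem:spec}
Let $S$ be a compact, connected, orientable Riemannian surface with weights $\mu,\mu'$. Suppose that $\int_S|\nabla f|^2+\int f^2d\mu'-\int f^2d\mu$ has index at most $k$ on $H^1(S)$. Then, for every integer $n\ge2$,
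\[
\mu(S)-\mu'(S)\le\frac kn\,\mu(S)-2\pi\chi(S)+4\pi n .
\]
\end{lemma}

\begin{proof}
We may assume $\mu(S)>0$. Cap off $S$ by discs. The Riemann--Roch theorem gives a holomorphic map from the resulting surface to $\mathbb{CP}^{n-1}$, with image in no hyperplane, of degree $d\le\genus(S)+n-1\le n-\chi(S)/2$. Represent it by unit vectors $v(x)$.

Preimages of hyperplanes are finite, hence $\mu$-null. By compactness there is $\kappa>0$ with $\mu\{|\scal v\ell|<\kappa\}\le\mu(S)/(2n)$ for all unit vectors $\ell$. For $U\in SL(n,\mathbb C)$ we have $|Uv|\ge\|U\|^{1-n}$, and $|Uv|\ge\|U\||\scal v\ell|$ for a suitable $\ell$. Therefore
\[
\int\log|Uv|\,d\mu\ge\tfrac12\mu(S)\log\|U\|-C,
\]
and the left side attains its minimum. Compose the map with a minimizer. The Hermitian matrices $\Psi=vv^*$ then satisfy $\int\Psi\,d\mu=\frac{\mu(S)}n\mathrm{Id}$. In the Hilbert--Schmidt norm, $|\Psi|=1$ and $\int_S|\nabla\Psi|^2\le4\pi d$.

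By the spectral theorem there are at most $k$ real functions $\phi_i$, orthonormal in $L^2(\mu)$, such that
\[
\int_S|\nabla f|^2+\int f^2d\mu'\ge\int f^2d\mu-\sum_i\Big(\int f\phi_i\,d\mu\Big)^2\qquad\text{for all }f\in H^1(S).
\]
Summing over the real coordinates of $\Psi$ gives $4\pi d+\mu'(S)\ge\mu(S)-\sum_i|\int\Psi\phi_i\,d\mu|^2$. Since $\tr(\Psi(x)\Psi(y))\ge0$,
\[
\Big|\int\Psi\phi_i\,d\mu\Big|^2\le\iint\tr(\Psi(x)\Psi(y))\,\phi_i(x)^2\,d\mu(x)\,d\mu(y)=\frac{\mu(S)}n ,
\]
and the lemma follows.
\end{proof}

\section{The region of large curvature}\label{app:area}

We combine point picking, as in \cite{CS}, with an area comparison of Fiala--Hartman type \cite{Har}.

\begin{proof}[Proof of Lemma \ref{lem:bad}]
Suppose $|A|(y)>1/r$. Let $z$ maximize $(r-d_\Sigma(y,z))|A|(z)$ and put $\lambda=|A|(z)\ge1$. Then $B_{1/(2\lambda)}(z)\subset B_r(y)$, and $|A|\le2\lambda$ on the smaller ball. Interior and boundary Schauder estimates give $|\nabla A|\le C\lambda^2$ on $B_{1/(4\lambda)}(z)$. Hence $\int_{B_r(y)}|A|^2\ge1/C$. A maximal $2r$-separated subset $Z$ of $\{|A|>1/r\}$ thus has at most $CE$ points. The set in the statement lies within distance $3L$ of $Z$.

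Now give $\Sigma$ the uniformly equivalent metric induced by $\hat g$. Its boundary is geodesic and its Gauss curvature satisfies $|K|\le C(1+|A|^2)$. Its double is a closed surface with a $C^2$ metric. Let $a(t)$ be the area of the $t$-neighborhood of $Z$ in the double. Along a geodesic that minimizes the distance from $Z$, the polar area element satisfies $J''=-KJ$, so $J(t)\le t+t\int_0^t|K|J$. Integrating over all such geodesics gives
\[
a'(t)\le Ct\,(\#Z+E+a(t))\le Ct\,(E+a(t)),\qquad a(0)=0 .
\]
Therefore $a(t)\le(e^{Ct^2}-1)E$. The last assertion of the lemma is the case $L=r$.
\end{proof}

\section{Minimal surfaces in a thin slab}

We use the notation of Section \ref{sec:flux}. The following is a variant of the volume doubling theorem of Colding--Minicozzi \cite{CM}. The test function is modeled on the universal superharmonic functions of \cite{CKMR}. We write $W|_\Omega$ for the part of $W$ over $\Omega\subset\Pi$.

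\begin{lemma}\label{lem:slab}
Let $D$ be an open disc in the interior of $\Omega_0$. There are a compact set $\Omega\supset\Omega_0$ and a constant $C$ with the following property. Let $W$ be an open and closed subset of the part of the lift of $\Sigma$ over $\Omega$, which meets the lift of $\partial M$ only over $\partial\Pi$. If $|t|\le s\le1/C$ on $W$, then
\[
\int_{W|_{\Omega_0}}e\le C\sqrt s\,\area(W|_D).
\]
\end{lemma}

\begin{proof}
Use orthonormal coordinates $y$ in which $\Pi$ is $\R^2$ or $\R\times[-\ell,\ell]$, and let $\Delta_0$ be the Laplacian of $\Pi$. Let $\Omega$ be a large disc, respectively a long rectangle of full width, and let $\partial'\Omega$ be its boundary relative to $\Pi$.

Let $v_0$ solve $-\Delta_0v_0=b$, where $0\le b\in C_c^\infty(D)$ is not identically zero, with $v_0=0$ on $\partial'\Omega$ and Neumann condition on $\partial\Pi$. It is smooth by reflection and positive on $\Omega_0$. For suitable constants $C_1,C_2$, the function $v=2y_1^2-y_2^2-C_1+C_2v_0$ satisfies
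\[
v\le-1\text{ on }\partial'\Omega,\qquad v\ge1\text{ on }\Omega_0,\qquad\Delta_0v=2\text{ off }D,\qquad\partial_\eta v<0\text{ on }\partial\Pi .
\]
Put $f=v+s^{-1/2}t^2$. On the minimal surface $W$, the Laplacian of $f$ is the tangential trace of its ambient Hessian. Since $\varphi=1$ and $\partial_tg_t=0$ at $t=0$, for small $s$ we have
\[
\Delta_Wf=\Delta_0v+O(e+s)+s^{-1/2}\big(2\varphi^{-2}e+O(s)\big)\ge\Delta_0v-1+s^{-1/2}e .
\]
Moreover $f<0$ over $\partial'\Omega$, and $\partial_\eta f<0$ along the free boundary.

Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Integration by parts gives $\int_W\zeta(f)\Delta_Wf\le0$. Hence
\[
s^{-1/2}\int_{W|_{\Omega_0}}e\le\int_W\zeta(f)(1-\Delta_0v)\le C\area(W|_D).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. 25 (2015); arXiv:1301.6257.

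\bibitem{ACScpt} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Compactness analysis for free boundary minimal hypersurfaces}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{ACSind} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Index estimates for free boundary minimal hypersurfaces}, Math. Ann. 370 (2018).

\bibitem{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).

\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010).

\bibitem{CG} M. Cai and G. Galloway, \emph{Rigidity of area minimizing tori in 3-manifolds of nonnegative scalar curvature}, Comm. Anal. Geom. 8 (2000).

\bibitem{Can} R. Caniato, \emph{Topology, Morse index, and area of minimal surfaces in three-manifolds}, preprint, arXiv:2609.32001.

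\bibitem{CF} A. Carlotto and G. Franz, \emph{Inequivalent complexity criteria for free boundary minimal surfaces}, Adv. Math. 373 (2020); arXiv:1908.04709.

\bibitem{CKM} O. Chodosh, D. Ketover and D. Maximo, \emph{Minimal hypersurfaces with bounded index}, Invent. Math. 209 (2017).

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, preprint, arXiv:2605.15031.

\bibitem{CKMR} P. Collin, R. Kusner, W. H. Meeks III and H. Rosenberg, \emph{The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. 67 (2004).

\bibitem{CoF} S. Cordero-Misteli and G. Franz, \emph{Estimating the Morse index of free boundary minimal hypersurfaces through covering arguments}, J. Reine Angew. Math. 807 (2024).

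\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{Har} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).

\bibitem{Lim} V. Lima, \emph{Bounds for the Morse index of free boundary minimal surfaces}, arXiv:1710.10971.

\bibitem{Song} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. 172 (2023).

\end{thebibliography}

\end{document}
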